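# The Huneke–Wiegand conjecture for modules over glued numerical semigroup rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Sánchez and Leamer proved the Huneke–Wiegand conjecture for monomial ideals over free numerical semigroup rings, and for two-generated monomial ideals over complete intersection numerical semigroup rings. We show that the conjecture for all modules, of any rank and not necessarily graded, is preserved by gluing with a free semigroup. It therefore holds over all free numerical semigroup rings, and over all complete intersection numerical semigroup rings of embedding dimension at most 7 or multiplicity less than 200. For ideals, we remove the monomial hypothesis and show that all but finitely many gluings of any two symmetric semigroups preserve the conjecture.

## 1. Introduction

Throughout, $k$ is an arbitrary field and modules are finitely generated. Let $R$ be a one-dimensional Gorenstein local domain, and write $M^*=\operatorname{Hom}_R(M,R)$. We say that $R$ satisfies **(HW)** if every torsion-free module $M$ with $M^*\otimes_RM$ torsion-free is free. We say that $R$ satisfies **(HW₁)** if this holds for ideals. For torsion-free $M$, the tensor product is torsion-free exactly when $M$ is *rigid*, that is, $\operatorname{Ext}^1_R(M,M)=0$.

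For a numerical semigroup $\Gamma$, let $m(\Gamma)$ be its multiplicity, and let $c(\Gamma)$ be the least $c$ with $c+\mathbb N\subseteq\Gamma$. The ring $k[[\Gamma]]\subseteq k[[t]]$ is Gorenstein if and only if $\Gamma$ is symmetric [Ku]. A *gluing* of $\Gamma_1$ and $\Gamma_2$ is a semigroup $a_1\Gamma_1+a_2\Gamma_2$, where $a_1\in\Gamma_2$ and $a_2\in\Gamma_1$ are positive and coprime. A semigroup is *free* if it is obtained from $\mathbb N$ by successive gluings with $\mathbb N$.

### Previous results

Huneke and Wiegand [HW] conjectured (HW) for all $R$ and proved it for hypersurfaces. In 2026, counterexamples were found by Christensen, Gerko and Iyengar [CGI] and, over a numerical semigroup ring, by Pham [Ph]. The complete intersection case is recorded as open in [CGI]. The best positive results I know in this direction are the following.

* García-Sánchez and Leamer [GL] proved that gluing with $\mathbb N$ preserves the conjecture for monomial ideals, which settles monomial ideals for free semigroups. They also settled two-generated monomial ideals for complete intersection semigroups. Two-generated ideals are studied further in [L+] and [Tw].
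* Huneke, Iyengar and Wiegand [HIW] proved (HW₁) in multiplicity at most 8, and for complete intersections of multiplicity at most 10. They also treated smoothable ideals in complete intersections.
* In [CGI], (HW₁) is proved for equicharacteristic rings of embedding dimension at most 3.
* For higher rank over complete intersections, Celikbas [Ce] treated modules with bounded Betti numbers. Roy [Ro] treated certain graded modules under a hypothesis on their Auslander–Reiten sequences.

### New results

**Theorem A.** *Let $\Gamma_1$ be a free numerical semigroup and $0\neq d\in\Gamma_1$. Put $A=k[[\Gamma_1]]$ and $V=k[[t^d]]\subseteq A$. Let $B\supseteq V$ be a Gorenstein local domain, module-finite over $V$, such that $R=A\otimes_VB$ is a domain. Then $R$ is Gorenstein local, and $R$ satisfies (HW) if and only if $B$ does.*

*In particular, if $\Gamma$ is a gluing of a free semigroup with a symmetric semigroup $\Gamma_2$, then $k[[\Gamma]]$ satisfies (HW) if and only if $k[[\Gamma_2]]$ does.*

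**Corollary B.** *If $\Gamma$ is obtained from $\mathbb N$ by successive gluings with free semigroups, then $k[[\Gamma]]$ satisfies (HW). This includes:*

1. *every free semigroup;*
2. *every complete intersection semigroup of embedding dimension at most 7;*
3. *every complete intersection semigroup of multiplicity less than 200.*

This class is strictly larger than that of free semigroups. For example, $\langle10,14,15,21\rangle=5\langle2,3\rangle+7\langle2,3\rangle$ is not free, since any three of its generators have greatest common divisor 1.

**Theorem C.** *Let $\Gamma$ be a symmetric numerical semigroup.*

1. *If all rigid monomial ideals of $k[[\Gamma]]$ are principal, then $k[[\Gamma]]$ satisfies (HW₁).*
2. *If $\Gamma$ is a complete intersection, then every two-generated rigid ideal of $k[[\Gamma]]$ is principal.*
3. *Suppose $\Gamma=a_1\Gamma_1+a_2\Gamma_2$ is a gluing of symmetric semigroups, and that either $\Gamma_1$ is free or*
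$$a_2>6\,m(\Gamma_1)\,c(\Gamma_1).$$
*Then $k[[\Gamma]]$ satisfies (HW₁) if and only if $k[[\Gamma_1]]$ and $k[[\Gamma_2]]$ both do.*

Since the two factors may be interchanged, part (3) covers all but finitely many gluings of any given pair. For those gluings it answers the question on invariance under gluing in [GL, §4]. I was unable to consult [Tw], which may overlap with part (2).

The method also applies beyond semigroup rings, including in mixed characteristic.

**Theorem D.** *Let $(B,\mathfrak m_B)$ be a one-dimensional Gorenstein local domain. Let $f\in B[Y]$ be monic of degree $e$ with $f\equiv Y^e\pmod{\mathfrak m_B}$, and suppose $R=B[Y]/(f)$ is a domain. Then $R$ satisfies (HW) if and only if $B$ does. Hence every domain obtained from a discrete valuation ring by a tower of such extensions satisfies (HW).*

By localization and completion, the positive results for $k[[\Gamma]]$ also hold for $k[\Gamma]$, with "projective" in place of "free".

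We do not settle the conjecture for every complete intersection semigroup. The cases left open involve a gluing of two non-free semigroups. For ideals, both parameters of that gluing must also be small.

The reduction in §3 is modelled on the proof of the Gaschütz–Uchida theorem on the cohomology of $p$-groups [Ga]. The main new argument is in §4, where we move the diagonal of $A\otimes_VA$ by the substitution $t\mapsto\lambda t$ and compare lengths.

## 2. Preliminaries

We write $\ell$ for length.

**2.1. Duality.** Let $R$ be a one-dimensional Gorenstein local domain and $M$ a torsion-free module. Then $M^{**}\cong M$ and $\operatorname{Ext}^{>0}_R(M^*,R)=0$. Hence there is a spectral sequence
$$\operatorname{Ext}_R^p(\operatorname{Tor}^R_q(M^*,M),R)\Rightarrow\operatorname{Ext}_R^{p+q}(M,M).$$
The ring $R$ has injective dimension one, and $\operatorname{Tor}_q$ has finite length for $q>0$. Therefore
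$$\operatorname{Ext}^{i+1}_R(M,M)\cong\operatorname{Ext}^1_R(\operatorname{Tor}_i^R(M^*,M),R)\qquad(i\ge0).\tag{1}$$
By local duality, the case $i=0$ says that $M$ is rigid if and only if $M^*\otimes_RM$ is torsion-free.

**2.2. Flat extensions.** Let $B\to R$ be a flat local homomorphism of one-dimensional Gorenstein local domains. A $B$-module $M$ is torsion-free, rigid or free if and only if $R\otimes_BM$ is. So (HW) and (HW₁) descend from $R$ to $B$. This gives the "only if" assertions of Theorems A, C(3) and D.

**2.3. Gluing.** For a gluing $\Gamma=a_1\Gamma_1+a_2\Gamma_2$, send $z$ to $t^{a_2}\in k[\Gamma_1]$ and to $t^{a_1}\in k[\Gamma_2]$. The natural map
$$k[\Gamma_1]\otimes_{k[z]}k[\Gamma_2]\longrightarrow k[\Gamma]$$
is a surjection of free $k[z]$-modules of rank $a_1a_2$, hence an isomorphism. Likewise $k[[\Gamma]]\cong k[[\Gamma_1]]\otimes_{k[[z]]}k[[\Gamma_2]]$.

By induction, a free semigroup $\Gamma$ has generators $n_0,\dots,n_\nu$ with the following property. Put $\delta_i=\gcd(n_0,\dots,n_i)$ and $e_i=\delta_{i-1}/\delta_i$. Then
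$$k[\Gamma]\cong k[X_0,\dots,X_\nu]/(X_i^{e_i}-w_i:1\le i\le\nu),\qquad X_i\mapsto t^{n_i},\tag{2}$$
where $w_i$ is a monomial in $X_0,\dots,X_{i-1}$ of weighted degree $e_in_i$.

**2.4. A theorem of Avramov and Buchweitz.** We use the following case of [AB, Theorem 4.2]. Let $R$ be the quotient of a noetherian local ring $Q$ by a regular sequence, and let $M$ be an $R$-module with $\operatorname{pd}_QM<\infty$. If $\operatorname{Ext}^2_R(M,M)=0$, then $\operatorname{pd}_RM<\infty$.

## 3. Restriction of scalars

In this section $V$ is a one-dimensional noetherian local domain with fraction field $K$, and $A$, $B$ are commutative $V$-algebras, free of finite rank. We assume:

* $B$ is a Gorenstein local domain;
* $R=A\otimes_VB$ is a local domain, and is a quotient of a polynomial ring over $B$ by a regular sequence;
* $S=A\otimes_VA$ is local.

Then $R$ is Gorenstein. Torsion means the same thing over $V$, $B$ and $R$. Let $I$ be the kernel of the multiplication map $S\to A$, and regard $A=S/I$ as an $S$-module.

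An $S$-module $N$ is a *lattice of rank $r$* if it is torsion-free over $V$ and $N\otimes_VK\cong(S\otimes_VK)^r$. Such a lattice contains a copy of $S^r$ with quotient of finite length.

**Lemma 3.1.** *Let $M$ be a rigid torsion-free $R$-module. Let $S$ act on $P=M^*\otimes_BM$ through the two factors. Let $T$ be the torsion submodule of $P$, and put $N=P/T$.*

1. *$N$ is a lattice, and $N/IN$ is torsion-free.*
2. *Suppose $\operatorname{Tor}_1^S(N,A)=0$. Then $M$ is rigid over $B$. If moreover $M$ is free over $B$, then it is free over $R$.*

*Proof.* (1) The modules $M\otimes_VK$ and $M^*\otimes_VK$ are free over the field $R\otimes_VK$, and $R\otimes_BR\cong S\otimes_VB$ is free over $S$. So $N$ is a lattice. Consider the exact sequence
$$\operatorname{Tor}_1^S(N,A)\to T/IT\to P/IP\to N/IN\to0.$$
The module $P/IP=M^*\otimes_RM$ is torsion-free, so the middle map is zero. Hence $N/IN\cong P/IP$.

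(2) The same sequence gives $T=IT$, so $T=0$ by Nakayama's lemma. Since $B$ and $R$ are Gorenstein local, $\operatorname{Hom}_B(R,B)\cong R$, and so $M^*\cong\operatorname{Hom}_B(M,B)$. Thus $\operatorname{Hom}_B(M,B)\otimes_BM$ is torsion-free, and $M$ is rigid over $B$.

Now suppose $M$ is $B$-free. Let $G\to A$ be an $S$-free resolution. It is split exact over the second copy of $A$. So $G\otimes_AM$ is a resolution of $M$ by sums of copies of the free $R$-module $A\otimes_VM\cong R\otimes_BM$. Since $M^*\otimes_R(G\otimes_AM)\cong G\otimes_SP$ and $P=N$, we get
$$\operatorname{Tor}_1^R(M^*,M)\cong\operatorname{Tor}_1^S(N,A)=0.$$
By (1), $\operatorname{Ext}_R^2(M,M)=0$.

Write $R$ as a quotient of $B[X_1,\dots,X_n]$ by a regular sequence. The Koszul complex of the operators $X_i\otimes1-1\otimes X_i$ on $B[X]\otimes_BM$ is a finite free resolution of $M$ over $B[X]$. Localizing $B[X]$ and applying 2.4 gives $\operatorname{pd}_RM<\infty$. The Auslander–Buchsbaum formula shows that $M$ is free. ∎

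**Proof of Theorem D.** Take $V=B$ and $A=R$. The hypothesis on $f$ makes $R$ and $S=R[Y]/(f)$ local. Let $y\in R$ be the class of $Y$, and write $f=(Y-y)g$ in $R[Y]$. Both factors are monic, so
$$\cdots\xrightarrow{Y-y}S\xrightarrow{\ g\ }S\xrightarrow{Y-y}S\to R\to0$$
is exact. For an $S$-module $C$, put
$$h_0(C)=(0:_Cg)/(Y-y)C,\qquad h_1(C)=(0:_CY-y)/gC=\operatorname{Tor}_1^S(C,R).$$
Both vanish when $C$ is free. When $C$ has finite length, both have length $\ell(C)-\ell(gC)-\ell((Y-y)C)$.

Let $M$ and $N$ be as in Lemma 3.1, and choose $S^r\subseteq N$ with $C=N/S^r$ of finite length. The long exact homology sequence gives $h_i(N)\cong h_i(C)$. Thus $h_0(N)$ is a finite-length submodule of the torsion-free module $N/IN$, so it is zero. Hence $h_1(N)=0$. If $B$ satisfies (HW), Lemma 3.1 shows that $M$ is free. ∎

## 4. Gluing with a free semigroup

### 4.1. A lemma in linear algebra

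**Lemma 4.1.** *Let $k$ be infinite, let $\bar\Lambda$ be a finite-dimensional associative $k$-algebra, and fix $x_0,\dots,x_\nu\in\bar\Lambda$ and positive integers $n_0,\dots,n_\nu$. For $\alpha\in k^\times$, put*
$$H_\alpha=\{u\in\bar\Lambda: ux_i=\alpha^{n_i}x_iu\text{ for all }i\}.$$

1. *$\dim H_\alpha\le\dim H_1$ for all but finitely many $\alpha$.*
2. *If $\dim H_\alpha\ge\dim H_1$ for infinitely many $\alpha$, then every $H_\alpha$ contains a unit and has dimension $\dim H_1$.*

*Proof.* The space $H_\alpha$ is the kernel of $\Phi(\alpha)$ for a matrix $\Phi$ over a polynomial ring $k[\tau]$. The rank of $\Phi(\alpha)$ is at most the generic rank, with equality for all but finitely many $\alpha$. This proves (1).

Under the hypothesis of (2), $\Phi(1)$ has the generic rank. So the Smith normal form of $\Phi$ over $k[\tau]_{(\tau-1)}$ has only zeros and ones on its diagonal. Hence $1\in H_1$ lifts to the kernel of $\Phi$ over this ring. Clearing denominators gives $u(\tau)\in\bar\Lambda[\tau]$ with $u(1)=1$ and $u(\alpha)\in H_\alpha$ for all $\alpha$.

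The determinant of left multiplication by $u(\tau)$ is a nonzero polynomial. So the set of $\alpha$ for which $H_\alpha$ contains a unit is cofinite in $k^\times$. It is also a subgroup, because $H_\alpha H_\beta\subseteq H_{\alpha\beta}$ and the inverse of a unit in $H_\alpha$ lies in $H_{1/\alpha}$. It is therefore all of $k^\times$. For a unit $u\in H_\alpha$ we have $H_\alpha=uH_1$. ∎

### 4.2. Twisted diagonals

Let $\Gamma_1$ be free, with presentation (2), and let $0\ne d\in\Gamma_1$. Put
$$A=k[[\Gamma_1]],\quad x_i=t^{n_i},\quad z=t^d,\quad V=k[[z]],\quad S=A\otimes_VA.$$
The ring $A$ is free of rank $d$ over $V$, and $S$ is a one-dimensional Cohen–Macaulay local ring. Set
$$E=A\otimes_kk[\Gamma_1]=A[X_0,\dots,X_\nu]/(X_i^{e_i}-w_i),\qquad Z=1\otimes t^d.$$
Then $S=E/(Z-z)$, and $X_i$ maps to $1\otimes x_i$.

For a unit $\lambda\in V^\times$, consider the $A$-algebra map
$$E\to A,\qquad a\otimes t^\gamma\mapsto\lambda^\gamma a\,t^\gamma.$$
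Its kernel is $J_\lambda=(X_i-\lambda^{n_i}x_i:0\le i\le\nu)$, and it sends $Z-z$ to $(\lambda^d-1)z$. Define
$$V_\lambda=V/((\lambda^d-1)z),\qquad A_\lambda=S/J_\lambda S.$$
The $S$-module $A_\lambda$ is free of rank $d$ over $V_\lambda$, and $A_1=S/I=A$. The $S$-module $A_\lambda/zA_\lambda$ depends only on the constant term $\bar\lambda\in k^\times$ of $\lambda$.

**Lemma 4.2.** *Let $k$ be algebraically closed. Let $\lambda\in V^\times$ satisfy $\lambda^{dn_0}\ne1$, and put $h=X_0-\lambda^{n_0}x_0$. Then $S/hS$ has a finite filtration whose factors have the form $A_{\lambda\zeta}$ with $\zeta\in k$ and $\zeta^{n_0}=1$, and whose top factor is $A_\lambda$. All these factors have finite length.*

*Proof.* Put $E_i(\lambda)=E/(X_j-\lambda^{n_j}x_j:j\le i)$, and fix $i\ge1$. In $E_{i-1}(\lambda)$ the first $i-1$ relations of (2) become trivial, and the $i$th becomes $X_i^{e_i}-(\lambda^{n_i}x_i)^{e_i}$. The later relations are successively monic in the later variables. Hence $E_{i-1}(\lambda)$ is free over
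$$C=A[X_i]/\big(X_i^{e_i}-(\lambda^{n_i}x_i)^{e_i}\big).$$

The polynomial defining $C$ is a product of monic factors $X_i-\eta\lambda^{n_i}x_i$ with $\eta^{e_i}=1$, possibly repeated. Order them starting with $\eta=1$. The ideals generated by the partial products filter $C$. Tensoring up gives a filtration of $E_{i-1}(\lambda)$ with factors
$$E_{i-1}(\lambda)/(X_i-\eta\lambda^{n_i}x_i).$$

Given $\eta$, choose $\xi\in k$ with $\xi^{\delta_i}=\eta$, write $\delta_i=a\delta_{i-1}+bn_i$ with $a,b\in\mathbb Z$, and put $\zeta=\xi^b$. Since $\xi^{\delta_{i-1}}=1$, we have $\zeta^{\delta_{i-1}}=1$ and $\zeta^{n_i}=\eta$. So the displayed factor is $E_i(\lambda\zeta)$, and $\zeta^{n_0}=1$.

Iterating, $E/hE=E_0(\lambda)$ has a filtration with factors $E/J_{\lambda\zeta}\cong A$ and top factor $E/J_\lambda$. On each factor, $Z-z$ acts as $((\lambda\zeta)^d-1)z$. This element is nonzero because $\lambda^{dn_0}\ne1$. Thus $Z-z$ is a nonzerodivisor on every factor, and reducing modulo $Z-z$ gives the required filtration. ∎

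For an $S$-module $N$, write $N_\lambda=N\otimes_SA_\lambda$, and put
$$\varphi(\alpha)=\dim_kN_\alpha/zN_\alpha\qquad(\alpha\in k^\times).$$
Thus $N_\lambda$ is minimally generated over $V$ by $\varphi(\bar\lambda)$ elements.

**Lemma 4.3.** *Let $k$ be algebraically closed and let $N$ be a lattice of rank $r$. Let $\lambda\in V^\times$ satisfy $\lambda^{dn_0}\neq1$. Suppose $\varphi(\bar\lambda\zeta)\le rd$ whenever $\zeta^{n_0}=1$. Then $N_\lambda$ is free of rank $rd$ over $V_\lambda$, and $\operatorname{Tor}_1^S(N,A_\lambda)=0$.*

*Proof.* By Lemma 4.2, $h$ is a parameter of $S$, so it is a nonzerodivisor on $S$ and on $N$. Applying the snake lemma to multiplication by $h$ on $0\to S^r\to N\to N/S^r\to0$ gives
$$\ell(N/hN)=r\,\ell(S/hS).$$

If $\zeta^{n_0}=1$, then $N_{\lambda\zeta}$ is a quotient of $V_{\lambda\zeta}^{\,rd}$. Hence
$$\ell(N_{\lambda\zeta})\le r\,\ell(A_{\lambda\zeta}).\tag{3}$$
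Let $D$ be the kernel of $S/hS\to A_\lambda$. Lemma 4.2, right exactness of the tensor product and (3) give $\ell(N\otimes_SD)\le r\,\ell(D)$.

Since $\operatorname{Tor}_1^S(N,S/hS)=0$, there is an exact sequence
$$0\to\operatorname{Tor}_1^S(N,A_\lambda)\to N\otimes_SD\to N/hN\to N_\lambda\to0.$$
Consequently
$$\ell\big(\operatorname{Tor}_1^S(N,A_\lambda)\big)=\big[\ell(N\otimes_SD)-r\ell(D)\big]+\big[\ell(N_\lambda)-r\ell(A_\lambda)\big].$$
Both brackets are at most zero, so they and the left side all vanish. In particular, the surjection $V_\lambda^{\,rd}\to N_\lambda$ is an isomorphism. ∎

**Proposition 4.4.** *Let $k$ be any field. Let $\Lambda$ be an associative $V$-algebra, free of finite rank, with a $V$-algebra map $A\to\Lambda$. Let $S$ act on $\Lambda$ by $(a\otimes b)u=aub$. Suppose $N=\operatorname{Hom}_V(\Lambda,V)$ is a lattice and $N/IN$ is torsion-free. Then $\operatorname{Tor}_1^S(N,A)=0$.*

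*Proof.* After the faithfully flat base change $V\to\bar k[[z]]$, we may assume $k$ is algebraically closed. Let $r$ be the rank of $N$. Then $N/IN$ is free of rank $rd$ over $V$, so $\varphi(1)=rd$.

Put $\bar\Lambda=\Lambda/z\Lambda$. The $k$-dual of $N_\alpha/zN_\alpha$ is the subspace of $\bar\Lambda$ killed by $J_\alpha$, which is the space $H_\alpha$ of Lemma 4.1. Thus $\varphi(\alpha)=\dim H_\alpha$.

By Lemma 4.1(1), the hypotheses of Lemma 4.3 hold with $\lambda=\alpha$ for all but finitely many $\alpha\in k^\times$. For these $\alpha$, that lemma gives $\varphi(\alpha)=rd$. Lemma 4.1(2) now shows that $\varphi(\alpha)=rd$ for *every* $\alpha\in k^\times$.

We may therefore apply Lemma 4.3 again, with $\lambda=1+z$. Here $V_\lambda=V/(z^n)$ for some $n\ge2$. Both $A_\lambda$ and $N_\lambda$ are free over $V/(z^n)$. So the sequence
$$0\to A_\lambda/z^{n-1}A_\lambda\xrightarrow{\ z\ }A_\lambda\to A_\lambda/zA_\lambda\to0$$
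is exact, and remains exact after tensoring with $N$. Since $\operatorname{Tor}_1^S(N,A_\lambda)=0$, it follows that $\operatorname{Tor}_1^S(N,A_\lambda/zA_\lambda)=0$.

As $\bar\lambda=1$, we have $A_\lambda/zA_\lambda=A/zA$. The sequence $0\to A\xrightarrow{z}A\to A/zA\to0$ then shows that $z$ acts surjectively on $\operatorname{Tor}_1^S(N,A)$. Nakayama's lemma finishes the proof. ∎

### 4.3. Proof of Theorem A

We first check the assumptions of §3. The ring $R$ is local, because $R/\mathfrak m_BR=(A/zA)\otimes_k(B/\mathfrak m_B)$ is local. Choose a monomial $Z$ in the $X_i$ of weighted degree $d$. By (2),
$$R=B[X_0,\dots,X_\nu]/(X_1^{e_1}-w_1,\dots,X_\nu^{e_\nu}-w_\nu,\ Z-z).$$
This is a regular sequence: the first $\nu$ elements are successively monic, and their quotient $B\otimes_kk[\Gamma_1]$ is free over $B[Z]$.

Let $M$ be a rigid torsion-free $R$-module, and let $N$ be as in Lemma 3.1. Since $R$ is Gorenstein local, $\operatorname{Hom}_V(R,V)\cong R$. Hence $\operatorname{Hom}_V(M^*,V)\cong M^{**}\cong M$, and
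$$\operatorname{Hom}_V(N,V)=\operatorname{Hom}_V(M^*\otimes_BM,V)\cong\operatorname{End}_B(M)=:\Lambda.$$
The two actions of $A$ become left and right multiplication in $\Lambda$. As $N$ is $V$-free, $N\cong\operatorname{Hom}_V(\Lambda,V)$. Proposition 4.4 and Lemma 3.1 now give:

> (∗) $M$ is rigid over $B$, and if $M$ is free over $B$ then it is free over $R$.

Hence (HW) for $B$ implies (HW) for $R$. The converse is 2.2, and the assertion about gluings follows from 2.3. ∎

### 4.4. Proof of Corollary B

The ring $k[[t]]$ satisfies (HW), so the first assertion and (1) follow from Theorem A.

We use Delorme's theorem [De]; see also [RG]. A complete intersection $\Gamma\ne\mathbb N$ is a gluing $a_1\Gamma_1+a_2\Gamma_2$ of complete intersections whose embedding dimensions add up to that of $\Gamma$. Moreover, $a_2$ is not a minimal generator of $\Gamma_1$, and $a_1$ is not one of $\Gamma_2$. Writing $m_i=m(\Gamma_i)$, we get $a_2\ge2m_1$ and $a_1\ge2m_2$, so
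$$m(\Gamma)=\min(a_1m_1,a_2m_2)\ge2m_1m_2.\tag{4}$$

(2) In embedding dimension at most 3, one factor is $\mathbb N$, so $\Gamma$ is free by induction. In embedding dimension at most 7, one factor has embedding dimension at most 3 and is therefore free. Apply induction to the other factor.

(3) We first show by induction that $m(\Gamma)\le9$ forces $\Gamma$ to be free. If one factor is $\mathbb N$, this follows from the inductive hypothesis. Otherwise (4) gives $m_1=m_2=2$ and, say, $a_1=4$. Then $\Gamma_1$ is free, $a_2$ is odd, and $\Gamma_2=\langle2,s\rangle$ with $s$ odd. So
$$\Gamma=2(2\Gamma_1+a_2\mathbb N)+sa_2\mathbb N$$
is free.

If $m(\Gamma)<200$, then by (4) one factor has multiplicity at most 9 and is free. The other factor has smaller multiplicity than $\Gamma$, so induction applies. ∎

## 5. Ideals

### 5.1. Rigid ideals are monomial

In characteristic zero, the next statement is an instance of the gradability of rigid modules, due to Keller, Murfet and Van den Bergh [KMV]. The proof below works in any characteristic.

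**Proposition 5.1.** *Let $k$ be algebraically closed. Every nonzero rigid ideal $\mathfrak a$ of $R=k[[\Gamma]]$ is isomorphic to a monomial ideal.*

*Proof.* Multiplying by a power of $t$, we may assume that the fractional ideal $\mathfrak a$ lies in $k[[t]]$ and contains a unit of $k[[t]]$. Then $t^ck[[t]]\subseteq\mathfrak a$, where $c=c(\Gamma)$.

Let $\sigma_\alpha$ be the automorphism $t\mapsto\alpha t$. Fix $z=t^d$ with $0\ne d\in\Gamma$. We apply Lemma 4.1 to $\bar\Lambda=\operatorname{End}_k(\mathfrak a/z\mathfrak a)$, with $x_i=t^{n_i}$ for generators $n_i$ of $\Gamma$.

Each element $w$ of the fractional ideal $W_\alpha=(\mathfrak a:\sigma_\alpha\mathfrak a)$ defines a map $x\mapsto w\sigma_\alpha(x)$ on $\mathfrak a$. This gives an injection
$$W_\alpha/zW_\alpha\hookrightarrow H_\alpha$$
whose source has dimension $d$. For $\alpha=1$ it is bijective, because $H_1=\operatorname{Hom}_R(\mathfrak a,\mathfrak a/z\mathfrak a)$ and $\operatorname{Ext}^1_R(\mathfrak a,\mathfrak a)=0$.

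By Lemma 4.1(2), the injection is bijective for every $\alpha$, and its image contains a unit. By Nakayama's lemma there is $w_\alpha$ with $w_\alpha\sigma_\alpha(\mathfrak a)=\mathfrak a$. It has order zero, so we may take $w_\alpha\in1+tk[[t]]$.

Let $U$ be the unipotent group of units of $k[t]/(t^c)$ with constant term 1. The connected solvable group $G=U\rtimes\mathbb G_m$ acts on $k[t]/(t^c)$. We have shown that the stabilizer of $\mathfrak a/t^ck[[t]]$, a closed subgroup, maps onto $\mathbb G_m$. It therefore contains a one-dimensional torus. This torus is maximal in $G$, so it is conjugate to $\mathbb G_m$ by an element of $U$ [Bo, §§10–11]. Hence $w\mathfrak a/t^ck[[t]]$ is $\mathbb G_m$-stable for some unit $w$, and $w\mathfrak a$ is generated by monomials. ∎

A *relative ideal* of $\Gamma$ is a nonempty set $L\subseteq\mathbb Z$, bounded below, with $L+\Gamma\subseteq L$. For $s\in\mathbb Z$, put
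$$\mathcal X_s(L)=\{u\in L:u+s\notin L\}.$$
Make this a graph by joining two elements when they differ by a nonzero element of $\Gamma$. We count the empty graph as connected. The next lemma is a dual form of Leamer's criterion [Le].

**Lemma 5.2.** *The monomial fractional ideal with exponent set $L$ is rigid if and only if every $\mathcal X_s(L)$ is connected.*

*Proof.* We may compute $\operatorname{Ext}^1$ over $k[\Gamma]$, since it is supported at the homogeneous maximal ideal. Let $k[L]\subseteq k[t^{\pm1}]$ be the span of the $t^u$ with $u\in L$. Then $\operatorname{Ext}^1(k[L],k[L])$ is the cokernel of
$$k[t^{\pm1}]=\operatorname{Hom}(k[L],k[t^{\pm1}])\longrightarrow\operatorname{Hom}(k[L],k[t^{\pm1}]/k[L]).$$
An element of degree $s$ on the right is a map $t^u\mapsto c_ut^{u+s}$, with $c_u\in k$ for $u\in\mathcal X_s(L)$. Such a map is $k[\Gamma]$-linear exactly when $c_u$ is constant on components. It comes from the left exactly when $c_u$ is constant. ∎

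We call such an $L$ *rigid*. The condition does not depend on $k$.

**Proof of Theorem C(1) and (2).** The flat local extension $k[[\Gamma]]\to\bar k[[\Gamma]]$ preserves rigidity and minimal numbers of generators. By Proposition 5.1 and Lemma 5.2, each nonzero rigid ideal yields a rigid monomial ideal of $k[[\Gamma]]$ with the same number of generators. This proves (1). For a complete intersection $\Gamma$, two-generated rigid monomial ideals are principal by [GL], which gives (2). ∎

### 5.2. Proof of Theorem C(3)

Assume $k[[\Gamma_1]]$ and $k[[\Gamma_2]]$ satisfy (HW₁). By part (1), it suffices to show that a nonzero rigid monomial ideal $M$ of $k[[\Gamma]]$ is principal.

Suppose first that $\Gamma_1$ is free. Sorting exponents modulo $a_2$ writes $M$ as a direct sum of modules isomorphic to ideals of $B=k[[\Gamma_2]]$. By (∗) these summands are rigid, hence free. By (∗) again, $M$ is free.

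Now put
$$m=m(\Gamma_1),\quad c=c(\Gamma_1),\quad b=3mc,\quad p=a_2,\quad q=a_1,$$
and suppose $p>2b$.

The map $\mathbb Z^2\to\mathbb Z$, $(i,j)\mapsto qi+pj$, is surjective with kernel $\mathbb Z\pi$, where $\pi=(p,-q)$. It maps $\Sigma=\Gamma_1\times\Gamma_2$ onto $\Gamma$. Order $\mathbb Z^2$ by setting $u\preceq v$ if $v-u\in\Sigma$. Let $L\subseteq\mathbb Z^2$ be the preimage of the exponent set of $M$, and put
$$L^i=\{j:(i,j)\in L\},\qquad \mathcal X_s=\{u\in L:u+s\notin L\}\quad(s\in\mathbb Z^2).$$
Note that $L^i\subseteq L^{i'}$ whenever $i'-i\ge c$.

Join distinct comparable points of $\mathcal X_s$ by an edge. By Lemma 5.2, each graph $\mathcal X_s/\mathbb Z\pi$ is connected. If $u$ and $u+(\gamma_1,\gamma_2)$ lie in $\mathcal X_s$ with $(\gamma_1,\gamma_2)\in\Sigma$, then so does $u+(\gamma_1,0)$. So horizontal and vertical edges suffice to connect the graph.

**Step 1. After translating $L$, we have $L^b=L^{b+1}=\dots=L^{p-1}$.**

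For $n\in\mathbb Z$, let $Y_n$ be the following subset of the circle $\mathbb R/p\mathbb Z$. It consists of the first coordinates of the points of $\mathcal X_{(n,0)}$, together with an arc $[i,i+\gamma]$ for each horizontal edge from $(i,j)$ to $(i+\gamma,j)$, where $0\ne\gamma\in\Gamma_1$. Then $Y_n$ is connected, and it is empty for $n\ge c$. Such an edge is present in $\mathcal X_{(n,0)}$ if and only if
$$(i,j)\in\mathcal X_{(n+\gamma,0)}.\tag{5}$$

Call $n$ *initial* if $\mathcal X_{(n,0)}$ is nonempty and has no horizontal edge. In that case $Y_n$ is a single point $i_n$. By (5), two initial integers cannot differ by a nonzero element of $\Gamma_1$. So there are at most $m$ initial integers, and all are less than $c$.

We claim that
$$Y_n\subseteq\bigcup_{n'\ge n,\ n'\text{ initial}}\big(i_{n'}+[0,n'-n]\big).\tag{6}$$
We use descending induction on $n$. The claim is clear if $Y_n$ is empty or $n$ is initial. Otherwise $Y_n$, being connected, is the union of its arcs $[i,i+\gamma]$. For such an arc, (5) gives $i\in Y_{n+\gamma}$. By induction $i\in i_{n'}+[0,n'-n-\gamma]$ for some initial $n'$. So the arc lies in $i_{n'}+[0,n'-n]$, which proves (6).

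Take $n=-2c-1$. The right side of (6) has total length at most $3mc=b<p$. Hence the connected set $Y_{-2c-1}$ lies in an arc of length $b$.

If $i$ is an integer with $i+c\notin Y_{-2c-1}$, then $L^{i+c}\subseteq L^{i-c-1}$. Both $L^{i-1}$ and $L^i$ contain $L^{i-c-1}$ and are contained in $L^{i+c}$, so $L^{i-1}=L^i$. After a horizontal translation, we therefore have $L^{i-1}=L^i$ unless $i\in[0,b]+p\mathbb Z$. This proves Step 1.

Put $L_2=L^b$, a relative ideal of $\Gamma_2$. Since $p-b\ge c$, Step 1 gives
$$L^i\subseteq L_2\ \text{ for }i<p,\qquad L^i\supseteq L_2\ \text{ for }i\ge b.\tag{7}$$

**Step 2. The relative ideal $L_2$ is rigid.**

Fix $n\in\mathbb Z$. Each vertex of $\mathcal X_{(b,n)}/\mathbb Z\pi$ has a unique representative $(i,j)$ with $0\le i<p$. Send this vertex to $j$. By (7), $j\in L_2$ and $j+n\notin L_2$. So we obtain a map
$$\mathcal X_{(b,n)}/\mathbb Z\pi\longrightarrow\mathcal X_n(L_2).$$

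This map is surjective: if $j\in\mathcal X_n(L_2)$, then $(b,j)\in\mathcal X_{(b,n)}$, because $2b<p$. Adding $(\gamma_1,\gamma_2)\in\Sigma$ to a vertex changes its image by $\gamma_2+aq$ for some integer $a\ge0$, and this lies in $\Gamma_2$. So each edge is mapped to an edge or collapsed. Hence $\mathcal X_n(L_2)$ is connected, which proves Step 2.

By hypothesis $L_2$ is principal. After a vertical translation, we may assume $L_2=\Gamma_2$.

**Step 3. The ideal $M$ is extended from $k[[\Gamma_1]]$.**

The function $qi+pj$ is bounded below on $L$ and bounded above on its complement. So every point of $L$ lies above a minimal point of $L$, and every point of the complement lies below a maximal point of the complement.

Let $u=(i,j)$ be minimal in $L$, with $0\le i<p$. By (7), $j\in\Gamma_2$. We claim that $j=0$.

Suppose not. Then $(i,0)\notin L$. Choose $v=(i',j')\succeq(i,0)$ maximal in the complement of $L$. Since $j'\in\Gamma_2$, (7) gives $i'<b$. Put $s=v-u=(s_1,s_2)$. Then $s_1\in\Gamma_1$ and $s_1<b$. Since $u\in L$ and $v\notin L$, we must have $s_2\notin\Gamma_2$.

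The minimality of $u$ and the maximality of $v$ make $u$ an isolated vertex of $\mathcal X_s$. By connectedness, $\mathcal X_s=u+\mathbb Z\pi$. However, $(b,0)\in L$, while $(b+s_1,s_2)\notin L$ by (7), since $b+s_1<p$. So $(b,0)\in\mathcal X_s$. As $0\le b<p$, this forces $u=(b,0)$, contradicting $j\neq0$.

Thus, after our translations, $M$ is generated by monomials whose exponents are divisible by $a_1$. By flatness,
$$M\cong k[[\Gamma]]\otimes_{k[[\Gamma_1]]}M_1$$
for a monomial fractional ideal $M_1$ of $k[[\Gamma_1]]$. By 2.2, $M_1$ is rigid, hence principal. So $M$ is principal. ∎
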